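\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}^{\nabla}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Gh}{\widehat{G}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
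\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title{How smooth curves make the symmetries of a bundle gerbe into a Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An action of a Fr\'echet--Lie group $G$ on a manifold $M$ that fixes the isomorphism class of a $Z$-bundle gerbe with connection determines an extension of $G$ by $H^1(M,Z)$. Janssens and Kristel proved, using transgression to the loop space, that this is an extension of Fr\'echet--Lie groups when $M$ is orientable and $H_1(M,\Z)$ is finitely generated. We give a short proof that uses only gerbes and differential forms on finite-dimensional manifolds. We specify the smooth curves of the extension, and we construct a local section by parallel transport along rays in a chart of $G$. The only hypothesis needed on $M$ is that its first Betti number is finite. Functoriality and the description of the Lie algebra follow from the same construction.
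\end{abstract}

\tableofcontents

\section{Introduction}

Let $Z$ be a finite-dimensional abelian Lie group, not necessarily connected, and let $\cG$ be a $Z$-bundle gerbe with connection on a connected manifold $M$. Suppose that a Fr\'echet--Lie group $G$ acts smoothly on $M$ by diffeomorphisms $\rho_g$, and that $\rho_g^*\cG$ is isomorphic to $\cG$ for every $g\in G$.

\paragraph{The higher KKS extension.}
The pairs $(g,A)$, where $g\in G$ and $A\colon\rho_g^*\cG\to\cG$ is a $1$-isomorphism taken up to $2$-isomorphism, form a group $\Gh$. It fits into an exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow H^1(M,Z)\longrightarrow\Gh\stackrel{q}{\longrightarrow}G\longrightarrow 1,
\end{equation}
which is the analogue for gerbes of the Kostant--Kirillov--Souriau (KKS) extension. Janssens and Kristel \cite[Theorem~A]{JK24} proved that \eqref{eq:ext} is an abelian extension of Fr\'echet--Lie groups if $M$ is orientable and $H_1(M,\Z)$ is finitely generated. This means that $\Gh$ is a Fr\'echet--Lie group and that $q$ is a smooth, locally trivial principal $H^1(M,Z)$-bundle.

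The purpose of this note is to give a simpler proof. Call a curve $t\mapsto(g_t,A_t)$ in $\Gh$ \emph{admissible} if $g_t$ is smooth and, locally in $t$, the $A_t$ are the slices of a single isomorphism over $I\times M$, where $I$ is an interval. This isomorphism must respect the connective structures, but it need respect the curvings only along the slices (Definition~\ref{def:adm}). In Section~\ref{sec:Lie} we prove the following form of the theorem.

\begin{theoremA}
Let $M$ be a connected, finite-dimensional manifold with finite first Betti number. Then $\Gh$ has a unique Fr\'echet manifold structure whose smooth curves are the admissible curves. With this structure, \eqref{eq:ext} is an abelian extension of Fr\'echet--Lie groups.
\end{theoremA}

The hypothesis holds whenever $H_1(M,\Z)$ is finitely generated, and $M$ need not be orientable. By its very description, the manifold structure involves no auxiliary choices. We also recover the other two assertions that accompany the theorem in \cite{JK24}: the description of the Lie algebra in terms of the curvature of $\cG$ (Proposition~\ref{prop:LA}), and functoriality (Proposition~\ref{prop:functor}).

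\paragraph{Outline of the proof.}
Admissible curves can be multiplied and inverted, by the same formulas as elements of $\Gh$. Since smoothness on Fr\'echet manifolds can be tested on curves, the main task is to find one local section of $q$ that takes smooth curves to admissible ones. For $g$ in a convex chart, parallel transport along the ray from $1$ to $g$ gives an isomorphism $T_g\colon\rho_g^*\cG\to\cG$ that preserves the curving up to a $2$-form $\beta_g$ on $M$. This form is exact, because the action preserves the class of $\cG$ all along the ray. The section is
\[
s(g)=(g,\;T_g-P\beta_g),
\]
where $P$ is a fixed continuous linear operator that assigns a primitive to each exact $2$-form.

\paragraph{Relation to earlier work.}
The only earlier proof that we know of is the one in \cite{JK24}. It uses Waldorf's equivalence \cite{Wa16} between gerbes on $M$ and fusion bundles on the loop space $LM$, and applies the theorem of Neeb and Vizman \cite{NV03,DJNV21} to each component of $LM$. Torsion in $H_1(M,\Z)$ is handled by an inductive normalization of local sections over the conjugacy classes of $\pi_1(M)$. The resulting groups are then assembled along generators of $H_1(M,\Z)$, and the outcome is shown not to depend on the generators. None of these steps is needed here. Torsion and the non-identity components of $G$ require no separate argument. The results on gerbes and on Fr\'echet manifolds that we quote are the classification statements (G1) and (G2) below, and Fr\"olicher's Theorem~\ref{thm:curves}.

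The ingredients have precedents. Smooth families of gerbe symmetries were used by Collier \cite{Co11}, Fiorenza, Rogers and Schreiber \cite{FRS16}, Bunk, M\"uller and Szabo \cite{BMS21}, and Bunk and Shahbazi \cite{BS23}. Admissible curves are a one-parameter, truncated version of such families. In \cite{BMS21}, parallel transport of gerbes is constructed by transgression and used to describe a smooth $2$-group extension of $G$. Lemma~\ref{lem:transport} is the small part of parallel transport that we need. Integration over rays in a convex chart is familiar from Neeb's construction of local group cocycles \cite{Ne02}, and the splitting of the de Rham complex is classical \cite{Pa72}. The contribution of this note is to combine these ideas into a direct construction of the manifold structure.

\section{Preliminaries: Bundle gerbes and differential forms}

Finite-dimensional manifolds on which forms and gerbes live are Hausdorff and second countable. We write $Z$ additively, with Lie algebra $\fz$, and denote by $\Gamma\subseteq\fz$ the discrete kernel of $\exp\colon\fz\to Z$. Differential forms and de Rham cohomology have coefficients in $\fz$. The letter $I$ always denotes an open interval. For an object on $I\times S$, a subscript $t$ denotes its restriction to the slice $\{t\}\times S$, and $\pr\colon I\times S\to S$ is the projection. We identify smooth curves in the Fr\'echet space $\Omega^k(S)$ with $k$-forms on $I\times S$ that have no $dt$-component.

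\subsection{Bundle gerbes and weak isomorphisms}

Let $\Pic(S)$ be the group of isomorphism classes of principal $Z$-bundles with connection on a manifold $S$, written additively. We regard a $1$-form $\alpha$ as the trivial bundle with connection $\alpha$. It has curvature $d\alpha$, and we fix signs so that its holonomy is $\exp\oint\alpha$. For $L\in\Pic(S)$ and a smooth singular $2$-chain $\sigma$, Stokes' theorem reads
\begin{equation}\label{eq:stokes}
\hol_L(\partial\sigma)=\exp\int_\sigma\curv L .
\end{equation}
In particular, the periods of the closed form $\curv L$ lie in $\Gamma$. Holonomy identifies the subgroup of flat bundles with $H^1(S,Z)=\Hom(H_1(S,\Z),Z)$.

By a \emph{gerbe} we mean a $Z$-bundle gerbe with connection, and by an \emph{isomorphism} we mean a $2$-isomorphism class of invertible $1$-morphisms; see \cite{Wa07,Wa16}. For $\beta\in\Omega^2(S)$, let $\cH+\beta$ be the gerbe $\cH$ with the pullback of $\beta$ added to its curving.

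\begin{definition}
A \emph{weak isomorphism} $A\colon\cH\to\cH'$ with \emph{defect} $F(A)=\beta$ is an isomorphism $\cH\to\cH'+\beta$.
\end{definition}

In other words, we keep the data of an isomorphism, but drop the condition that relates its curvature to the two curvings. Isomorphisms are the weak isomorphisms of defect zero. Weak isomorphisms are composed, inverted and pulled back in the same way as isomorphisms. If $\omega$ and $\omega'$ are the curvatures of $\cH$ and $\cH'$, then
\begin{equation}\label{eq:defect}
F(A'\circ A)=F(A')+F(A),\qquad F(f^*A)=f^*F(A),\qquad dF(A)=\omega-\omega'.
\end{equation}
We use two standard facts.
\begin{itemize}
\item[(G1)] The tensor product defines an action $(A,L)\mapsto A+L$ of $\Pic(S)$ on the set of weak isomorphisms $\cH\to\cH'$, which is simply transitive if this set is nonempty. It is compatible with pullback, and
\[
F(A+L)=F(A)+\curv L,\qquad (A'+L')\circ(A+L)=(A'\circ A)+L+L'.
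\]
\item[(G2)] The group of isomorphism classes of flat gerbes on $S$ is naturally isomorphic to $H^2(S,Z)$.
\end{itemize}
Both are part of the description of gerbes by Deligne cocycles; see \cite[Chapter~5]{Br93} and \cite{Wa07}, and \cite{Wa16} for general $Z$. On a good cover, a gerbe is a \v{C}ech $2$-cocycle of the complex of sheaves $\underline{Z}\to\Omega^1\to\Omega^2$. A weak isomorphism is a $1$-cochain, modulo coboundaries, that relates two such cocycles in the truncated complex $\underline{Z}\to\Omega^1$. The first cohomology of the truncated complex is $\Pic(S)$, which gives (G1). Flat gerbes are the cocycles of $\underline{Z}\to\Omega^1\to\Omega^2_{\mathrm{closed}}$. This complex resolves the constant sheaf $Z$, which gives (G2).

\subsection{Parallel transport}

Let $\cH$ be a gerbe on $\R\times S$, with curvature $du\wedge a_u+b_u$, where $u$ is the coordinate on $\R$. Define $\beta\in\Omega^2(\R\times S)$ by $\beta_u=\int_0^u a_v\,dv$, with no $du$-component.

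\begin{lemma}\label{lem:transport}
There is exactly one weak isomorphism $\cT\colon\cH\to\pr^*\cH_0$ with $F(\cT)=\beta$ and $\cT_0=\id$. It is compatible with pullback along $\id_\R\times f$ for every smooth map $f\colon S'\to S$.
\end{lemma}

\begin{proof}
Since the curvature is closed, $\partial_ub_u=da_u$, and so $d\beta=du\wedge a_u+b_u-b_0$. Hence $\cH$ and $\pr^*\cH_0+\beta$ have the same curvature, and they differ by a flat gerbe. They agree over $\{0\}\times S$, so they are isomorphic by (G2) and the homotopy invariance of $H^2(\,\cdot\,,Z)$. By (G1), the isomorphisms between them form a torsor over $H^1(\R\times S,Z)$, which restriction to $u=0$ identifies with $H^1(S,Z)$. So exactly one of them restricts to the identity. Compatibility with pullback follows from uniqueness.
\end{proof}

\subsection{Primitives of exact forms}

By de Rham's theorem, $d\Omega^k(M)$ is a closed subspace of $\Omega^{k+1}(M)$. For compact $M$, the next lemma follows from Hodge theory. The general case is also known (cf.\ \cite{Pa72}), but we include a proof by Weil's method \cite{We52}.

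\begin{lemma}\label{lem:primitive}
There is a continuous linear map $P\colon d\Omega^1(M)\to\Omega^1(M)$ with $dP\beta=\beta$.
\end{lemma}

\begin{proof}
Fix a locally finite good cover $(V_i)$ by coordinate balls, and a subordinate partition of unity $(\chi_i)$. Let $(C_\bullet,\partial)$ be the complex of finite real chains of its nerve, on ordered tuples of indices. Choose a linear map $r\colon C_1\to C_2$ with $\partial r\partial=\partial$.

Let $\beta$ be exact. The Poincar\'e homotopy operator gives primitives $\alpha_i$ of $\beta$ on $V_i$. Integrating from a fixed point of $V_i\cap V_j$ gives functions $f_{ij}$ with $df_{ij}=\alpha_j-\alpha_i$. The constants $m_{ijk}=f_{jk}-f_{ik}+f_{ij}$ define a linear map $m\colon C_2\to\fz$. It represents the class of $\beta$, so it vanishes on cycles. Since $\id-r\partial$ takes values in the cycles, $m=n\circ\partial$ with $n=m\circ r$. Thus $f_{ij}-n_{ij}$ is a \v{C}ech cocycle, and the functions $h_i=\sum_k\chi_k\,(f_{ki}-n_{ki})$ on $V_i$ satisfy $h_j-h_i=f_{ij}-n_{ij}$. The forms $\alpha_i-dh_i$ therefore glue to a primitive $P\beta$ of $\beta$. Every step is linear and continuous in $\beta$, because each $n_{ij}$ is a fixed finite linear combination of values of $m$, and the sums defining $h_i$ are locally finite.
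\end{proof}

\section{The group of symmetries and its admissible curves}

From now on $M$, $\cG$, $G$ and $\rho$ are as in the introduction, and $\omega\in\Omega^3(M)$ is the curvature of $\cG$. Nothing in this section requires a hypothesis on the homology of $M$.

\subsection{The extension of abstract groups}

As in \cite{JK24}, the operations on $\Gh$ are
\begin{equation}\label{eq:product}
(g,A)(h,A')=(gh,\;A'\circ\rho_h^*A),\qquad (g,A)^{-1}=(g^{-1},\;\rho_{g^{-1}}^*A^{-1}).
\end{equation}
The group axioms hold because pullback is functorial, and $q(g,A)=g$ is surjective by assumption. By (G1), the map $k\mapsto(1,\id+k)$ identifies $K:=H^1(M,Z)$ with the kernel of $q$, and
\[
(g,A)^{-1}\,k\,(g,A)=\rho_g^*k .
\]
In particular, the extension \eqref{eq:ext} is central if $G$ is connected.

\subsection{Admissible curves}

Write $\cG_I=\pr^*\cG$ for the pullback of $\cG$ to $I\times M$. A smooth curve $g\colon I\to G$ defines a diffeomorphism $\tilde g(t,x)=(t,\rho_{g_t}(x))$ of $I\times M$.

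\begin{definition}\label{def:adm}
A \emph{family} over $I$ consists of a smooth curve $g\colon I\to G$ and a weak isomorphism $\cA\colon\tilde g^*\cG_I\to\cG_I$ whose slices $\cA_t\colon\rho_{g_t}^*\cG\to\cG$ have defect zero. A curve in $\Gh$ is \emph{admissible} if, near each point of its domain, it has the form $t\mapsto(g_t,\cA_t)$ for some family.
\end{definition}

\begin{lemma}\label{lem:group}
Constant curves are admissible, and so are pointwise products and inverses of admissible curves.
\end{lemma}

\begin{proof}
The constant curve at $(g,A)$ comes from $\pr^*A$. If $(g,\cA)$ and $(h,\cA')$ are families, then so are $(gh,\cA'\circ\tilde h^*\cA)$ and $(g^{-1},(\tilde g^{-1})^*\cA^{-1})$. Their slices are given by \eqref{eq:product}.
\end{proof}

\subsection{A local section}

\begin{proposition}\label{prop:section}
There are an open identity neighbourhood $U\subseteq G$ and a section $s\colon U\to\Gh$ of $q$, with $s(1)=1$, that takes smooth curves to admissible curves.
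\end{proposition}

\begin{proof}
Identify a neighbourhood $U$ of $1$ with a convex open subset of the model space, so that $1$ corresponds to $0$. Choose a smooth function $\lambda\colon\R\to[0,1]$ with $\lambda(0)=0$ and $\lambda(1)=1$, and set $\kappa(u,g)=\lambda(u)g$ in this chart. Then $\kappa\colon\R\times U\to U$ is smooth, with $\kappa(0,g)=\kappa(u,1)=1$ and $\kappa(1,g)=g$.

Fix $g\in U$, and apply Lemma~\ref{lem:transport} to the pullback of $\cG$ along $(u,x)\mapsto\rho_{\kappa(u,g)}(x)$. The slices are weak isomorphisms
\[
T_{u,g}\colon\rho_{\kappa(u,g)}^*\cG\longrightarrow\cG,
\]
whose defects $\beta_{u,g}$ depend smoothly on $u$ and vanish at $u=0$. By assumption there is also an isomorphism $\rho_{\kappa(u,g)}^*\cG\to\cG$. Comparing it with $T_{u,g}$ by (G1), we see that $\beta_{u,g}$ is the curvature of a $Z$-bundle. So $\beta_{u,g}$ is closed, and its periods lie in the discrete group $\Gamma$. They are continuous in $u$ and zero at $u=0$, so they vanish, and $\beta_{u,g}$ is exact.

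Write $T_g=T_{1,g}$ and $\beta_g=\beta_{1,g}$. The weak isomorphism $T_g-P\beta_g$ has defect $\beta_g-dP\beta_g=0$, so
\[
s(g)=(g,\;T_g-P\beta_g)
\]
is an element of $\Gh$. For $g=1$ we have $\beta_1=0$ and $T_1=\id$, so $s(1)=1$.

Now let $g\colon I\to U$ be smooth. Apply Lemma~\ref{lem:transport} with $S=I\times M$ to the pullback of $\cG$ along
\begin{equation}\label{eq:homotopy}
f(u,t,x)=\rho_{\kappa(u,g_t)}(x),
\end{equation}
and restrict to $u=1$. This gives a weak isomorphism $\mathcal{B}\colon\tilde g^*\cG_I\to\cG_I$. By compatibility with pullback, its slices are $\mathcal{B}_t=T_{g_t}$. The forms $\beta_{g_t}$ are the slices of $F(\mathcal{B})$, so they depend smoothly on $t$. Hence $\alpha_t=P\beta_{g_t}$ defines a smooth $1$-form $\alpha$ on $I\times M$, and $(g,\mathcal{B}-\alpha)$ is a family with slices $s(g_t)$.
\end{proof}

\section{The Lie group structure}\label{sec:Lie}

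We now assume that $b=\dim H_1(M,\R)$ is finite. We use the following theorem, which extends a result of Boman to Fr\'echet manifolds; see also \cite[\S\S3--4]{KM97}.

\begin{theorem}[Fr\"olicher \cite{Fr81}]\label{thm:curves}
A map between Fr\'echet manifolds is smooth if and only if it takes smooth curves to smooth curves.
\end{theorem}

\subsection{The kernel}

Consider the homomorphism
\[
\Exp\colon H^1_{\dR}(M)=\Hom(H_1(M,\Z),\fz)\longrightarrow K=\Hom(H_1(M,\Z),Z)
\]
given by composition with $\exp$. Evaluation on $b$ integral cycles that form a basis of $H_1(M,\R)$ identifies $H^1_{\dR}(M)$ with $\fz^b$, and the kernel of $\Exp$ with a subgroup of $\Gamma^b$. This kernel is therefore discrete, and $K$ has a unique Lie group structure for which $\Exp$ is a local diffeomorphism. If $H_1(M,\Z)\cong\Z^b\oplus\bigoplus_j\Z/n_j\Z$ is finitely generated, this is the usual structure on $K\cong Z^b\times\prod_j\{z\in Z\,;\,n_jz=0\}$.

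\begin{lemma}\label{lem:kernel}
A curve in $K\subseteq\Gh$ is admissible if and only if it is smooth.
\end{lemma}

\begin{proof}
By (G1), the families over the constant curve $1\in G$ are the $\id+L$, where $L\in\Pic(I\times M)$ has flat slices. The curvature of such an $L$ is $dt\wedge\psi_t$, and each $\psi_t$ is closed because the curvature is. Applying \eqref{eq:stokes} to the cylinders $[t_0,t]\times z$ over $1$-cycles $z$, we find
\begin{equation}\label{eq:variation}
L_t=L_{t_0}+\Exp\int_{t_0}^t[\psi_v]\,dv .
\end{equation}
So admissible curves are smooth. Conversely, a smooth curve can be written near $t_0$ as $k_t=k_{t_0}+\Exp[\alpha_t]$, with $\alpha_t$ a smooth curve in a finite-dimensional space of closed $1$-forms. It then consists of the slices of $L=\pr^*k_{t_0}+\alpha$.
\end{proof}

\subsection{The Fr\'echet--Lie group extension}

\begin{proof}[Proof of Theorem A]
Let $U$ and $s$ be as in Proposition~\ref{prop:section}. For $e\in\Gh$, consider the $K$-equivariant bijection
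\[
\Phi_e\colon U\times K\longrightarrow q^{-1}\big(q(e)U\big),\qquad\Phi_e(g,k)=e\,s(g)\,k .
\]
We claim that a curve $(g_t,k_t)$ in $U\times K$ is smooth if and only if $c_t=\Phi_e(g_t,k_t)$ is admissible. If the curve is smooth, then $c_t$ is a product of three admissible curves, by Proposition~\ref{prop:section} and Lemma~\ref{lem:kernel}, so it is admissible by Lemma~\ref{lem:group}. Conversely, if $c_t$ is admissible, then $g_t=q(e)^{-1}q(c_t)$ is smooth. Hence $k_t=s(g_t)^{-1}e^{-1}c_t$ is admissible, and it is smooth by Lemma~\ref{lem:kernel}.

The transition maps $\Phi_{e'}^{-1}\circ\Phi_e$ are defined on open subsets of $U\times K$. By the claim they preserve smooth curves, so they are smooth by Theorem~\ref{thm:curves}. The $\Phi_e$ thus make $q\colon\Gh\to G$ into a smooth, locally trivial principal $K$-bundle. In particular, $\Gh$ is a Hausdorff Fr\'echet manifold, and $K$ is an embedded submanifold.

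An admissible curve has a continuous projection to $G$, so it lies locally in the image of some $\Phi_e$. The claim therefore shows that the smooth curves in $\Gh$ are exactly the admissible ones. By Lemma~\ref{lem:group} and Theorem~\ref{thm:curves}, multiplication and inversion are smooth. Finally, Theorem~\ref{thm:curves} applied to the identity map shows that a Fr\'echet manifold structure is determined by its smooth curves.
\end{proof}

\subsection{The Lie algebra extension}

Let $\fg$ be the Lie algebra of $G$. For $X\in\fg$, set $X_M(x)=-\frac{d}{dt}\big|_{0}\rho_{g_t}(x)$, where $g_0=1$ and $\dot g_0=X$. With this sign, $X\mapsto X_M$ is a homomorphism of Lie algebras. Write $\ol\psi$ for the class of a $1$-form $\psi$ in $\ol\Omega{}^1(M)=\Omega^1(M)/d\Omega^0(M)$. The following central extension of $\fg$ by $H^1_{\dR}(M)$ is the one in \cite{JK24}, and goes back to \cite{Ro95,DJNV21}.

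\begin{proposition}\label{prop:LA}
The form $i_{X_M}\omega$ is exact for every $X\in\fg$. As an extension of Fr\'echet--Lie algebras, the Lie algebra of $\Gh$ is
\[
\widehat\fg_\omega=\big\{(X,\ol\psi)\in\fg\times\ol\Omega{}^1(M)\,;\,d\psi=i_{X_M}\omega\big\},\qquad
\big[(X,\ol\psi),(Y,\ol\phi)\big]=\big([X,Y],\,\ol{i_{X_M}i_{Y_M}\omega}\big).
\]
\end{proposition}

\begin{proof}
Let $c$ be a smooth curve in $\Gh$ with $c_0=1$, given near $0$ by a family $(g,\cA)$, and put $X=\dot g_0$. The defect of $\cA$ vanishes on slices, so $F(\cA)=dt\wedge\psi_t$. By \eqref{eq:defect}, $dF(\cA)=\tilde g^*\pr^*\omega-\pr^*\omega$. Contracting with $\partial_t$ at $t=0$ gives $d\psi_0=i_{X_M}\omega$. This proves the first assertion, since we may take $c=s\circ g$. Two families for $c$ differ by a bundle with trivial slices, so by \eqref{eq:variation} their forms $\psi_0$ differ by an exact form. Hence
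\[
D(c)=(X,\ol\psi_0)\in\widehat\fg_\omega
\]
is well defined. If a second family $(h,\cA')$ has defect $dt\wedge\psi'_t$, then
\begin{equation}\label{eq:cocycle}
F(\cA'\circ\tilde h^*\cA)=dt\wedge(\psi'_t+\rho_{h_t}^*\psi_t).
\end{equation}
In particular, $D(cc')=D(c)+D(c')$ for curves through the identity.

We compute $D$ in the chart $\Phi_1$, writing $c_t=s(g_t)k_t$. By \eqref{eq:variation}, $D(k)=(0,\dot k_0)$. For $s\circ g$ we use the family $\mathcal{B}-\alpha$ from the proof of Proposition~\ref{prop:section}. The form $F(\mathcal{B})=\int_0^1 i_{\partial_u}f^*\omega\,du$ vanishes at all points with $t=0$, because the map \eqref{eq:homotopy} has $\partial_uf=0$ there. So for this family $\psi_0=-\dot\alpha_0$, which lies in the image of $P$. It follows that $\psi_0=Pd\psi_0=P(i_{X_M}\omega)$, and
\[
D(c)=\big(X,\;\ol{P(i_{X_M}\omega)}+\dot k_0\big).
\]
Thus $D$ induces a continuous linear map from $T_1\Gh\cong\fg\times H^1_{\dR}(M)$ to $\widehat\fg_\omega$, compatible with the inclusion of $H^1_{\dR}(M)$ and the projection to $\fg$. It has the continuous inverse $(X,\ol\psi)\mapsto(X,[\psi-Pd\psi])$.

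It remains to find the bracket. Constant families have defect zero, so \eqref{eq:cocycle} gives
\[
\Ad_{(h,A)}^{-1}(X,\ol\psi)=\big(\Ad_h^{-1}X,\;\ol{\rho_h^*\psi}\big).
\]
Differentiating along a curve through $1$ with tangent vector $(Y,\ol\phi)$, we obtain
\[
\big[(X,\ol\psi),(Y,\ol\phi)\big]=\big([X,Y],\,-\ol{L_{Y_M}\psi}\big).
\]
Modulo exact forms, $-L_{Y_M}\psi$ equals $-i_{Y_M}d\psi=i_{X_M}i_{Y_M}\omega$.
\end{proof}

\subsection{Functoriality}

Let $(G',M',\cG')$ be a second action satisfying the hypotheses of Theorem~A. Following \cite{JK24}, a \emph{morphism} $\Pi=(\pi,f,\Lambda)$ from $(G,M,\cG)$ to $(G',M',\cG')$ consists of a smooth homomorphism $\pi\colon G\to G'$, a smooth map $f\colon M'\to M$ with $f\circ\rho_{\pi(g)}=\rho_g\circ f$, and an isomorphism $\Lambda\colon\cG'\to f^*\cG$. Morphisms compose by $(\pi',f',\Lambda')\circ(\pi,f,\Lambda)=(\pi'\pi,\,ff',\,f'^*\Lambda\circ\Lambda')$. Set
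\begin{equation}\label{eq:functor}
\widehat\Pi(g,A)=\big(\pi(g),\;\Lambda^{-1}\circ f^*A\circ\rho_{\pi(g)}^*\Lambda\big).
\end{equation}

\begin{proposition}\label{prop:functor}
The assignment $\Pi\mapsto\widehat\Pi$ is a functor to abelian extensions of Fr\'echet--Lie groups. If $H\subseteq G$ is an embedded Lie subgroup, then so is $\widehat H\subseteq\Gh$.
\end{proposition}

\begin{proof}
Substituting \eqref{eq:functor} into \eqref{eq:product} and using $\rho_{\pi(g)}^*f^*=f^*\rho_g^*$ shows that $\widehat\Pi$ is a homomorphism. It covers $\pi$, restricts to $f^*$ on the kernel by (G1), and respects composition because pullback does. With $\id_I\times f$ and $\pr^*\Lambda$ in place of $f$ and $\Lambda$, formula \eqref{eq:functor} takes families to families. So $\widehat\Pi$ preserves admissible curves, and it is smooth by Theorem~\ref{thm:curves}.

Since $q$ is locally trivial, $\widehat H=q^{-1}(H)$ is an embedded submanifold of $\Gh$. Its smooth curves are the admissible curves that lie over $H$. By uniqueness, its manifold structure is the one given by Theorem~A for the action of $H$.
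\end{proof}

\begin{remark}
Under the hypotheses of \cite{JK24}, our manifold structure agrees with the one constructed there. That structure is defined first on an open subgroup, which is embedded in a fibre product of pullbacks of the transgression bundle by means of finitely many maps $(g,A)\mapsto p\circ\gamma^*A$. Here $\gamma$ is a loop and $p$ is a trivialization of $\gamma^*\cG$. Along a family $(g,\cA)$, these trivializations are the slices of a single weak trivialization $\pr^*p\circ(\id_I\times\gamma)^*\cA$ over $I\times S^1$. They therefore form a smooth curve in the transgression bundle, by the definition of its smooth structure \cite[\S4]{Wa16}. So the identity map from our group to that of \cite{JK24} is smooth near $1$, and hence everywhere. Being a morphism of principal $K$-bundles over $G$, it is a diffeomorphism.
\end{remark}

\end{document}
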